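\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\B}{\mathscr B}
\newcommand{\A}{\mathscr A}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\vv}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}

\title{\bf A Resolvent Approach to the Robin Heat Semigroup and the HWI Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
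We give short proofs of F.-Y. Wang's theorems on the Robin heat semigroup and on the HWI inequality for complete manifolds with nonconvex boundary. The proofs rest on one barrier function and an $L^2$ comparison principle for resolvents. They need no conformal change of metric, coupling of diffusions or Bismut formula. The upper bounds originally assumed on the sectional curvature and on the second fundamental form turn out to be unnecessary. We also correct the description of the core of the Dirichlet form when the Robin coefficient is not smooth.
\end{abstract}

\noindent AMS subject Classification: 60J60, 58J65.\\
Keywords: Robin semigroup, local time, gradient estimate, HWI inequality.

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $d$ with smooth boundary $\pp M$, complete for its distance $\rho$. We consider $L=\Delta+Z$, where $Z$ is a $C^1$ vector field and, for a constant $K\in\R$,
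\begin{equation}\label{C}
\Ric-\nn Z\ge -K.
\end{equation}
Write $N$ for the inward unit normal, $X_t$ for the reflecting $L$-diffusion, and $l_t$ for its boundary local time. For $Q\in C_b(\pp M)$, the Feynman--Kac semigroup attached to the Robin condition $Nf+Qf=0$ is
\begin{equation}\label{FK}
P_t^Qf(x):=\EE^x\big[f(X_t)\e^{A_t}\big],\qquad A_t:=\int_0^tQ(X_s)\dd l_s .
\end{equation}
Thus $P_t:=P_t^0$ is the Neumann semigroup. We do not need to assume non-explosion: from the life time on, $f(X_t)=0$ and $l_t$ is constant.

Wang \cite{W} studied $P_t^Q$ under the following assumption, where $\rho_\pp$ is the distance to $\pp M$. He also required a bounded second fundamental form and an upper bound on the sectional curvature, which we omit.

\paragraph{(A)} \emph{For some $r_0>0$, the map $(\theta,s)\mapsto\exp_\theta(sN)$ is a diffeomorphism from $\pp M\times[0,r_0)$ onto $\{\rho_\pp<r_0\}$, and $Z$ is bounded on this set.}

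\medskip
Below, $C_0^k(M)$ consists of the $C^k$ functions with compact support, which may meet $\pp M$. Put
$$\D_1:=\{f\in C_0^1(M):\ Nf+Qf=0\text{ on }\pp M\},\qquad \D_0:=\D_1\cap C_0^\infty(M).$$
When $Z=\nn V$, let $\mu$ and $\mu_\pp$ be the volume and boundary measures weighted by $\e^V$. Let $H=W^{1,2}(\mu)$, with $\|f\|_H^2=\mu(f^2+|\nn f|^2)$, and set
$$\E^Q(f,g):=\mu(\ip{\nn f}{\nn g})-\mu_\pp(Qfg).$$

\begin{thm}\label{T1}
Suppose that {\bf (A)} and \eqref{C} hold, and let $Q\in C_b(\pp M)$.

$(1)$ The operators $P_t^Q$ are bounded on $\B_b(M)$, preserve positivity and form a strong Feller semigroup. If $f\in C_0^2(M)$ and $Nf+Qf=0$ on $\pp M$, then $t^{-1}(P_t^Qf-f)\to Lf$ uniformly as $t\downarrow0$.

$(2)$ Let $Z=\nn V$ with $V\in C^2(M)$; the measure $\mu$ may be infinite. Then $P_t^Q$ is a $C_0$-semigroup of bounded symmetric operators on $L^2(\mu)$, and its closed form is $(\E^Q,H)$. This form is the closure of $(\E^Q,\D_1)$, and also of $(\E^Q,\D_0)$ when $Q$ is smooth. If $Q\le0$, the semigroup is sub-Markovian and the form is a Dirichlet form.
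\end{thm}

This is \cite[Theorem 1.1]{W}, with one necessary correction. In \cite{W}, $\D_0$ is said to be a core for every bounded continuous $Q\le0$. That statement fails already on the unit disc. The Appendix gives the counterexample and determines the coefficients $Q$ for which it holds.

The second result extends the HWI inequality of \cite{OV,BGL} to manifolds with nonconvex boundary. Let $\II(Y,Y)=-\ip{\nn_YN}{Y}$ for $Y\in T\pp M$. Let $W_2(\nu,\mu)^2$ be the infimum of $\int\rho^2\dd\pi$ over the couplings $\pi$ of $\nu$ and $\mu$, and put
$$\eta_\lambda(t):=\sup_{x\in M}\EE^x\e^{\lambda l_t},\qquad \lambda\in\R,\ t\ge0.$$

\begin{thm}\label{T2}
Suppose that {\bf (A)} and \eqref{C} hold, that $Z=\nn V$ with $V\in C^2(M)$ and $\mu(M)=1$, and that $\II\ge-\sigma$ with $\sigma\in\R$. Then every $\eta_\lambda(t)$ is finite, and for $t>0$ and $f\in H$ with $\mu(f^2)=1$,
\begin{equation}\label{HWI}
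\mu(f^2\log f^2)\le4\mu(|\nn f|^2)\int_0^t\e^{2Ks}\eta_{2\sigma}(s)\dd s
+\frac{W_2(f^2\mu,\mu)^2}{4\int_0^t\e^{-2Ks}\eta_{2\sigma}(s)^{-1}\dd s}.
\end{equation}
\end{thm}

This is \cite[Theorem 1.2]{W}; see also \cite{W10}.

In \cite{W}, both theorems depend on a uniform bound for $|\nn P_tf|$. To obtain it, the boundary is made convex by a conformal change, two diffusions are coupled in the new metric, and each is then time changed. The bound allows Hsu's gradient estimate \cite{Hsu} to be carried over to noncompact $M$. The strong Feller property needs in addition a Bismut formula, and symmetry is proved by approximation with Schr\"odinger semigroups. The later treatments \cite{Wbook,CTT,CL} of gradient estimates weaken the hypotheses but retain the conformal change. There is also an analytic route to such estimates through the general theory of tamed spaces \cite{ERST}, and an analytic construction of Robin semigroups under a Dynkin condition on the Neumann heat kernel \cite{BT}.

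Our proofs do without the uniform gradient bound. They consist of three steps.
\begin{itemize}
\item A barrier function gives $\eta_\lambda(t)\to1$ as $t\downarrow0$. This reduces the strong Feller property to a local statement.
\item The It\^o and Green formulas, applied to one test function, identify the potential of $l_t$. Symmetry, strong continuity and the closed form then follow together.
\item For $u=(\alpha-L)^{-1}f$, the function $|\nn u|$ is a subsolution of a Robin problem. It belongs to $L^2(\mu)$ automatically, and on a complete manifold this is enough for comparison.
\end{itemize}

The individual devices are known; the contribution here is the shorter route through them. The Riccati argument in Lemma \ref{barrier} is classical (compare \cite{AC}), and the supermartingale in Lemma \ref{exp} is the one used in \cite{CTT,CL}. Formula \eqref{FK} was studied on Euclidean domains by Papanicolaou \cite{P}. Removing a short initial time interval to prove the strong Feller property is an idea from Chung \cite{Ch}; for localization see also \cite{KKM}. The resolvent identity in \S\ref{sym} is standard for perturbations by measures \cite[\S6.1]{FOT}. Domination of semigroups by Kato's inequality goes back to \cite{HSU} and, on manifolds with boundary, to Shigekawa \cite{S}. The cutoff argument is that of Yau \cite{Y}. The two interpolations in Section 4 are those of \cite{BGL,W}.

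Section 2 contains the estimates on the local time and the gradient. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4.

\section{Local time estimate and gradient estimate}

From now on {\bf (A)} and \eqref{C} are in force. We use four standard facts about the Neumann problem. None of them involves $Q$ or a curvature bound.

\begin{itemize}
\item[(F1)] The pair $(X,l)$ is the unique solution, up to the life time, of the reflecting stochastic differential equation. The process $X$ is strong Markov and $l$ is a continuous additive functional. For $f\in C^2(M)$,
$$f(X_t)-\int_0^tLf(X_s)\dd s-\int_0^tNf(X_s)\dd l_s$$
is a local martingale up to the life time (see \cite{IW,Wbook}).
\item[(F2)] On a compact manifold with smooth boundary, reflecting Brownian motion has a continuous transition density, the Neumann heat kernel.
\item[(F3)] If $Z=\nn V$, then $P_t$ is the $L^2(\mu)$-semigroup associated with the closure of $(\E^0,C_0^\infty(M))$. This is the usual Dirichlet form description of the reflecting diffusion (cf.\ \cite{FOT}).
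\item[(F4)] If $u\in W^{1,2}_{\rm loc}$ is a weak solution of $Lu=g$, $Nu=0$, with $g\in W^{k,p}_{\rm loc}$, $k\in\{0,1\}$ and $2\le p<\infty$, then $u\in W^{k+2,p}_{\rm loc}$ (see \cite[Chapter 2]{G}). Local spaces are always taken up to the boundary.
\end{itemize}

Fix $o\in M$. Let $\tau_n$ be the exit time of $X$ from the ball $B(o,n)$, and let $\chi_n=(1-\rho(o,\cdot)/n)^+$. By completeness $\chi_n$ has compact support. Moreover, $\chi_n\uparrow1$ and $|\nn\chi_n|\le1/n$.

\begin{lem}\label{barrier}
There is $c>0$ such that, for $0<r\le r_0/2$, the $C^2$ function $\phi_r:=\{(r-\rho_\pp)^+\}^3/(3r^2)$ satisfies
$$0\le\phi_r\le r,\qquad|\nn\phi_r|\le1,\qquad N\phi_r=-1,\qquad L\phi_r\le c/r.$$
\end{lem}

\begin{proof}
Only the last bound needs proof. Along $\gamma_s=\exp_\theta(sN)$, $0\le s<r_0$, put $y=L\rho_\pp(\gamma)$ and $z=\ip Z{\dot\gamma}$. Since $|\nn\rho_\pp|=1$, Bochner's formula gives
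$$y'=-|\Hess\rho_\pp|^2-(\Ric-\nn Z)(\dot\gamma,\dot\gamma)\le K-\frac{(y-z)^2}{d}.$$
As $z$ is uniformly bounded, there is $C>4d/r_0$, independent of $\theta$, such that $y'\le-y^2/(2d)$ whenever $y\le-C$.

Suppose $y(s_0)<-C$ for some $s_0\le r_0/2$. Then $y<-C$ and $(1/y)'\ge1/(2d)$ on $[s_0,r_0)$, so
$$0>\frac1{y(s)}\ge-\frac1C+\frac{s-s_0}{2d}.$$
Letting $s\uparrow r_0$ contradicts the choice of $C$. Hence $L\rho_\pp\ge-C$ on $\{\rho_\pp\le r_0/2\}$, and $L\phi_r\le2/r+C\le(2+Cr_0)/r$.
\end{proof}

\begin{lem}\label{exp}
For $\lambda,t\ge0$ and $0<r\le r_0/2$,
$$\eta_\lambda(t)\le\exp\big[\lambda r+(\lambda c/r+\lambda^2)t\big].$$
In particular, $\eta_\lambda(t)\to1$ and $\sup_x\EE^xl_t\to0$ as $t\downarrow0$.
\end{lem}

\begin{proof}
Let $h=\e^{\lambda\phi_r}$ and $b=\lambda c/r+\lambda^2$. Then $1\le h\le\e^{\lambda r}$, $Lh\le bh$ and $Nh=-\lambda h$. By (F1), the process $h(X_t)\e^{\lambda l_t-bt}$ stopped at $\tau_n$ is a positive supermartingale. Thus $\EE^x\e^{\lambda l_{t\wedge\tau_n}}\le\e^{\lambda r+bt}$, and we let $n\to\infty$. For the last assertion take $r=\sqrt t$ and use $l_t\le\e^{l_t}-1$.
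\end{proof}

In the rest of this section $Z=\nn V$. Multiplying by $\chi_n$ and mollifying shows that $C_0^\infty(M)$ is dense in $H$. Green's formula reads
\begin{equation}\label{Green}
\mu(\ip{\nn w}{\nn\psi})=-\mu(\psi Lw)-\mu_\pp(\psi Nw),\qquad w\in W^{2,2}_{\rm loc},\ \psi\in C_0^\infty(M).
\end{equation}
Taking $w=\phi_r$ and $\psi=v^2$, we get for $v\in C_0^\infty(M)$ and $\vv>0$
\begin{equation}\label{trace}
\mu_\pp(v^2)=\mu\big(v^2L\phi_r+2v\ip{\nn v}{\nn\phi_r}\big)
\le\vv\mu(|\nn v|^2)+\Big(\frac cr+\frac1\vv\Big)\mu(v^2).
\end{equation}
So the trace is bounded from $H$ to $L^2(\mu_\pp)$. Put $\E^Q_\alpha(u,v)=\E^Q(u,v)+\alpha\mu(uv)$. By \eqref{trace} there is $\alpha_0>0$, depending on $Q$ only through an upper bound for $\|Q\|_\infty$, such that
\begin{equation}\label{coer}
\E_\alpha^Q(v,v)\ge\tfrac12\|v\|_H^2,\qquad v\in H,\ \alpha\ge\alpha_0.
\end{equation}
Therefore $(\E^Q,H)$ is closed and bounded below, and its form norm is equivalent to $\|\cdot\|_H$. Let $T_t^Q$ be its symmetric $C_0$-semigroup and $G_\alpha^Q$ its resolvent. Thus $G_\alpha^Qg$ is the unique $u\in H$ with $\E_\alpha^Q(u,v)=\mu(gv)$ for all $v\in H$. By (F3), $T_t^0=P_t$.

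\begin{lem}\label{comp}
Let $\alpha\ge\alpha_0$, $g\in L^2(\mu)$ and $w\in L^2(\mu)\cap W^{1,2}_{\rm loc}$. If $\E_\alpha^Q(w,\psi)\le\mu(g\psi)$ for all $0\le\psi\in C_0^\infty(M)$, then $w\le G_\alpha^Qg$. In particular, $G_\alpha^Q$ preserves positivity.
\end{lem}

\begin{proof}
Let $v=w-G_\alpha^Qg$ and $z=v^+\in L^2(\mu)$. By approximation we may take $\psi=\chi_n^2z$, which gives
$$0\ge\E_\alpha^Q(v,\chi_n^2z)=\E_\alpha^Q(\chi_nz,\chi_nz)-\mu(z^2|\nn\chi_n|^2)
\ge\tfrac12\mu(\chi_n^2z^2)-n^{-2}\mu(z^2).$$
Letting $n\to\infty$ shows that $z=0$. For the last assertion take $w=0$.
\end{proof}

The next result is Hsu's gradient estimate, once we know that $T_t^\sigma=P_t^\sigma$. It is needed only for Theorem \ref{T2}.

\begin{prp}\label{grad}
If $\II\ge-\sigma$ with $\sigma\in\R$, then $|\nn P_tf|\le\e^{Kt}T_t^\sigma|\nn f|$ a.e.\ for all $f\in H$ and $t>0$.
\end{prp}

\begin{proof}
Let $\alpha$ be large, $f\in C_0^\infty(M)$ and $u=G_\alpha^0f$. By (F4) and Sobolev embedding, $u\in W^{3,p}_{\rm loc}$ for all $p<\infty$. So $u\in C^2(M)$, $Lu=\alpha u-f$ and $Nu=0$.

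Put $w_\vv=(|\nn u|^2+\vv^2)^{1/2}$. Since $|\nn w_\vv|\le|\Hess u|$, Bochner's formula and \eqref{C} give, almost everywhere,
\begin{align*}
w_\vv Lw_\vv=\tfrac12L|\nn u|^2-|\nn w_\vv|^2
&\ge\ip{\nn u}{\nn Lu}-K|\nn u|^2\\
&\ge(\alpha-K)|\nn u|^2-w_\vv|\nn f|.
\end{align*}
On $\pp M$ the vector $\nn u$ is tangential. Differentiating $\ip{\nn u}N=0$ along it yields
$$w_\vv Nw_\vv=\Hess u(\nn u,N)=\II(\nn u,\nn u)\ge-\sigma|\nn u|^2.$$
Hence, by \eqref{Green}, for $0\le\psi\in C_0^\infty(M)$,
$$\mu(\ip{\nn w_\vv}{\nn\psi})+(\alpha-K)\mu\Big(\psi\frac{|\nn u|^2}{w_\vv}\Big)
-\sigma\mu_\pp\Big(\psi\frac{|\nn u|^2}{w_\vv}\Big)\le\mu(\psi|\nn f|).$$
As $\vv\downarrow0$, both $w_\vv$ and $|\nn u|^2/w_\vv$ tend uniformly to $|\nn u|$. The gradients $\nn w_\vv$ are locally bounded uniformly in $\vv$, so they converge weakly in $L^2_{\rm loc}$. We obtain $\E^\sigma_{\alpha-K}(|\nn u|,\psi)\le\mu(\psi|\nn f|)$. Since $u\in H$, we have $|\nn u|\in L^2(\mu)$, and Lemma \ref{comp} gives
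$$|\nn G_\alpha^0f|\le G^\sigma_{\alpha-K}|\nn f|.$$

By density this holds for all $f\in H$. As $G^\sigma_{\alpha-K}$ preserves positivity, iteration gives
$$|\nn(\alpha G_\alpha^0)^nf|\le(\alpha G^\sigma_{\alpha-K})^n|\nn f|.$$
Take $\alpha=n/t$ and let $n\to\infty$. By the spectral theorem, $(\alpha G_\alpha^0)^nf\to P_tf$ in $H$, and the right side tends to $\e^{Kt}T_t^\sigma|\nn f|$ in $L^2(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $q=1+\|Q\|_\infty$. By Lemma \ref{exp}, $\|P_t^Qf\|_\infty\le\eta_q(t)\|f\|_\infty<\infty$. Positivity is clear, and the semigroup law follows from the Markov property and the additivity of $A_t$. In \S\ref{SF} and \S\ref{gen}, $Z$ need not be a gradient.

\subsection{The strong Feller property}\label{SF}

Fix $x_0\in M$ and a small coordinate ball or half-ball $O\ni x_0$. Place $O$ in a closed hemisphere and extend its metric by a partition of unity. This makes $O$ an open subset of a compact manifold $M'$ with $O\cap\pp M'=O\cap\pp M$. Let $X'$ be the reflecting diffusion generated by $\Delta$ on $M'$, let $P_t'$ be its semigroup, and let $\tau$ denote the exit time from $O$.

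Choose $g\in C_0^\infty(O)$ with $0\le g\le1$ and $g=1$ on a neighbourhood $O_0$ of $x_0$. For $x\in O_0$, (F1) gives
\begin{equation}\label{exit}
\PP^x(\tau\le\vv)\le\EE^x[1-g(X_{\vv\wedge\tau})]\le\vv\|Lg\|_\infty+\|Ng\|_\infty\EE^xl_\vv .
\end{equation}
Up to time $\vv\wedge\tau$, the equations for $X$ and $X'$ differ only by the bounded drift $Z|_O$. By Girsanov's theorem, the two stopped laws have a relative density whose $L^2$-distance from $1$ is at most
$$\delta_\vv:=\big(\exp[\tfrac\vv2\sup\nolimits_O|Z|^2]-1\big)^{1/2}.$$
Also $\EE^x|\e^{A_\vv}-1|\le\eta_q(\vv)-1$. Thus, for $v\in\B_b(M)$ and $x\in O_0$,
$$|P_\vv^Qv(x)-P_\vv'(1_Ov)(x)|\le\|v\|_\infty\big\{\eta_q(\vv)-1+2\PP^x(\tau\le\vv)+2\delta_\vv\big\}.$$
By \eqref{exit} and Lemma \ref{exp}, the expression in braces tends to $0$ uniformly on $O_0$ as $\vv\downarrow0$.

Given $f\in\B_b(M)$ and $t>0$, take $v=P^Q_{t-\vv}f$, so that $\|v\|_\infty\le\eta_q(t)\|f\|_\infty$. Then $P_t^Qf$ is the uniform limit on $O_0$ of the functions $P'_\vv(1_OP^Q_{t-\vv}f)$, which are continuous by (F2). So $P_t^Qf$ is continuous.

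\subsection{The generator}\label{gen}

For $f\in C_0^2(M)$, apply (F1) to $f(X_t)\e^{A_t}$, stop at $\tau_n$ and let $n\to\infty$. Since $\int_0^t\e^{A_s}\dd l_s\le\e^{ql_t}-1$, all terms are dominated by a multiple of $\e^{ql_t}$. We obtain
\begin{equation}\label{Ito}
P_t^Qf(x)=f(x)+\int_0^tP_s^QLf(x)\dd s+\EE^x\int_0^t\e^{A_s}(Nf+Qf)(X_s)\dd l_s .
\end{equation}
By Lemma \ref{exp}, the last two terms tend to $0$ uniformly as $t\downarrow0$. Uniform approximation then gives
\begin{equation}\label{cont}
\lim_{t\downarrow0}\|P_t^Qg-g\|_\infty=0,\qquad g\in C_0(M).
\end{equation}
If $Nf+Qf=0$, the last term of \eqref{Ito} vanishes. Dividing by $t$ and using \eqref{cont} with $g=Lf$ completes the proof of (1).

\subsection{Symmetry and strong continuity}\label{sym}

Let $Z=\nn V$. We show that $P_t^Q=T_t^Q$. By Lemma \ref{exp}, for all large $\alpha\ge\alpha_0$ the operators
$$R^Qf:=\int_0^\infty\e^{-\alpha t}P_t^Qf\dd t,\qquad
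Uh(x):=\EE^x\int_0^\infty\e^{-\alpha t}h(X_t)\dd l_t,$$
as well as $R^{|Q|}$, are bounded for the uniform norms. We first claim that
\begin{equation}\label{pot}
Uh\in H,\qquad\E_\alpha^0(Uh,w)=\mu_\pp(hw),\qquad h\in C_0(\pp M),\ w\in H.
\end{equation}
If $h$ is smooth, choose $v\in C_0^\infty(M)$ with $Nv=h$. The Laplace transform of \eqref{Ito} for $Q=0$, together with (F3), gives
$$Uh=G_\alpha^0(\alpha v-Lv)-v\in H.$$
By Green's formula,
$$\E_\alpha^0(Uh,w)=-\mu(wLv)-\mu(\ip{\nn v}{\nn w})=\mu_\pp(hw).$$
A general $h$ is a uniform limit of smooth $h_k$ supported in one compact set. Then $Uh_k\to Uh$ uniformly, and $(Uh_k)$ is Cauchy in $H$ by \eqref{trace} and \eqref{coer}. This proves \eqref{pot}.

Now let $f\in C_0(M)$ and $u=R^Qf$. By \S\ref{SF}, $u$ is bounded and continuous. The identity $\e^{A_t}=1+\int_0^t\e^{A_t-A_s}\dd A_s$, Fubini's theorem and the strong Markov property give
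$$u(x)=R^0f(x)+\EE^x\int_0^\infty\e^{-\alpha s}u(X_s)\dd A_s=R^0f(x)+U(Qu)(x).$$
The integrals converge absolutely because $R^{|Q|}|f|<\infty$. If $Q$ has compact support, \eqref{pot} applies to $h=Qu$. Then $u\in H$, its trace is its restriction since $u$ is continuous, and
$$\E_\alpha^0(u,w)=\mu(fw)+\mu_\pp(Quw),\qquad w\in H.$$
In other words,
\begin{equation}\label{res}
R^Qf=G_\alpha^Qf.
\end{equation}

For general $Q$, let $Q_n=\chi_nQ$. Dominated convergence gives $R^{Q_n}f\to R^Qf$ pointwise. On the other hand,
$$\E_\alpha^{Q_n}(G_\alpha^{Q_n}f-G_\alpha^Qf,w)=\mu_\pp\big((Q_n-Q)(G_\alpha^Qf)w\big),\qquad w\in H,$$
and $(Q_n-Q)G_\alpha^Qf\to0$ in $L^2(\mu_\pp)$. By \eqref{trace} and \eqref{coer}, $G_\alpha^{Q_n}f\to G_\alpha^Qf$ in $H$. So \eqref{res} holds for every $Q\in C_b(\pp M)$.

For $f,g\in C_0(M)$, the functions $t\mapsto\mu(gP_t^Qf)$ and $t\mapsto\mu(gT_t^Qf)$ are right continuous, the first by \eqref{cont}. By \eqref{res} their Laplace transforms agree for large $\alpha$, so they coincide. A monotone class argument now gives $P_t^Qf=T_t^Qf$ a.e.\ for every Borel $f\in L^2(\mu)$. Thus $P_t^Q$ is a symmetric $C_0$-semigroup on $L^2(\mu)$ with closed form $(\E^Q,H)$.

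\subsection{The Dirichlet form and its cores}\label{core}

If $Q\le0$, then $P_t^Q$ is sub-Markovian by \eqref{FK}, so $(\E^Q,H)$ is a Dirichlet form. It remains to approximate a given $f\in C_0^\infty(M)$ in $H$ by functions satisfying the Robin condition.

Fix $\kappa\in C_0^\infty([0,1))$ with $\kappa(0)=0$ and $\kappa'(0)=1$. For $h\in C_0^\infty(\pp M)$ and $0<\vv\le r_0/2$, define $J_\vv h\in C_0^\infty(M)$ in the coordinates of {\bf (A)} by
$$J_\vv h(\theta,s)=\vv\kappa(s/\vv)h(\theta).$$
On $\pp M$ we have $J_\vv h=0$ and $NJ_\vv h=h$. For $h$ supported in a fixed compact set,
$$\|J_\vv h\|_{C^1}\le C(\|h\|_\infty+\vv\|\nn h\|_\infty).$$
The measure of the support of $J_\vv h$ tends to $0$ with $\vv$, so $\|J_\vv h\|_H\to0$.

Take $h=Nf+Qf$. If $Q$ is smooth, then $f-J_\vv h\in\D_0$, and it tends to $f$ in $H$. If $Q$ is only continuous, write $h=\sum_{k\ge1}h_k$, with smooth $h_k$ supported in one compact set and $\sum_k\|h_k\|_\infty<\infty$. Given $\delta>0$, choose $\vv_k$ so that
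$$\vv_k\|\nn h_k\|_\infty+\|J_{\vv_k}h_k\|_H\le2^{-k}\delta.$$
Then $f-\sum_kJ_{\vv_k}h_k$ converges in $C^1$, belongs to $\D_1$, and lies within $\delta$ of $f$ in $H$. \qed

\section{Proof of Theorem \ref{T2}}

The finiteness of $\eta_\lambda$ follows from Lemma \ref{exp}. Put $a(s)=\e^{2Ks}\eta_{2\sigma}(s)$. Since $\eta_{2\sigma}$ is positive and monotone, $a$ and $1/a$ are bounded on $[0,t]$. Proposition \ref{grad}, the identity $T_s^\sigma=P_s^\sigma$ and the Cauchy--Schwarz inequality in \eqref{FK} give
\begin{equation}\label{G2}
|\nn P_sv|^2\le a(s)P_s|\nn v|^2\quad\text{a.e.},\qquad v\in H.
\end{equation}

As $\mu$ is finite, $1\in H$ and $\E^0(1,\cdot)=0$, so $P_s1=1$. Hence $P_s$ preserves the class $\A$ of functions in $H$ that lie between two positive constants. For $g\in\A$, the curves $s\mapsto P_sg$ and $s\mapsto\log P_sg$ in $L^2(\mu)$ are continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. We write $\Ent(g)=\mu(g\log g)$ and $I(g)=\mu(|\nn g|^2/g)$.

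\medskip
(a) Let $g\in\A$ and $v=\log P_sg$. By symmetry, the Cauchy--Schwarz inequality and \eqref{G2},
$$I(P_sg)=\E^0(P_sg,v)=\E^0(g,P_sv)\le\sqrt{I(g)\,\mu(g|\nn P_sv|^2)}\le\sqrt{a(s)I(g)I(P_sg)}.$$
So $I(P_sg)\le a(s)I(g)$. Since $\frac{\mathrm d}{\mathrm ds}\Ent(P_sg)=-I(P_sg)$, it follows that
\begin{equation}\label{LS}
\Ent(g)\le\Ent(P_tg)+I(g)\int_0^ta(s)\dd s,\qquad g\in\A.
\end{equation}

(b) We next show that every probability density $g$ satisfies
\begin{equation}\label{EW}
\Ent(P_tg)\le\frac{W_2(g\mu,\mu)^2}{4\int_0^ta(s)^{-1}\dd s}=:D.
\end{equation}
Let $F\in\A$, $u_s=P_{t-s}F$ and $\Phi_s=P_s\log u_s$. For bounded $\psi\in H$ and $0<s<t$,
$$\mu(\psi\,\pp_s\Phi_s)=-\E^0(P_s\psi,\log u_s)+\E^0\Big(\frac{P_s\psi}{u_s},u_s\Big)
=-\mu\big(\psi P_s|\nn\log u_s|^2\big).$$
By \eqref{G2} this gives
\begin{equation}\label{HJ}
\pp_s\Phi_s\le-\frac{|\nn\Phi_s|^2}{a(s)}\quad\text{a.e.}
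\end{equation}

For $\vv>0$, the range of $P_\vv$ lies in the domain of every power of the $L^2$-generator. So (F4) and Sobolev embedding show that $P_\vv$ maps $L^2(\mu)$ into the Fr\'echet space $C^1(M)$. This map is continuous by the closed graph theorem. Writing $\Phi_s=P_\vv(P_{s-\vv}\log u_s)$, we see that $\Phi$ is $C^1$ on $(0,t)\times M$. Thus \eqref{HJ} holds at every point.

Let $0<s_0<s_1<t$ and $B=\int_{s_0}^{s_1}a(s)^{-1}\dd s$. Given a curve $\gamma$ of length $\ell$ from $y$ to $x$, parametrize it on $[s_0,s_1]$ with speed $\ell/(Ba(s))$. By \eqref{HJ}, for almost every $s$,
$$\frac{\mathrm d}{\mathrm ds}\Phi_s(\gamma_s)\le|\nn\Phi_s||\dot\gamma_s|-\frac{|\nn\Phi_s|^2}{a(s)}
\le\frac{a(s)|\dot\gamma_s|^2}4=\frac{\ell^2}{4B^2a(s)}.$$
Therefore $\Phi_{s_1}(x)\le\Phi_{s_0}(y)+\rho(x,y)^2/(4B)$. Integrate this against couplings of $g\mu$ and $\mu$, and let $s_0\downarrow0$ and $s_1\uparrow t$. Since $\Phi_s$ is uniformly bounded and $L^2$-continuous on $[0,t]$, symmetry and Jensen's inequality yield
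$$\mu\big((P_tg)\log F\big)=\mu(g\Phi_t)\le\mu(\log P_tF)+D\le\log\mu(F)+D.$$
By bounded a.e.\ approximation, the inequality between the outer terms holds for all measurable $F$ lying between two positive constants. Taking $F=(P_tg\vee n^{-1})\wedge n$ and letting $n\to\infty$ proves \eqref{EW}.

\medskip
(c) Finally, let $g=f^2$. We may assume $D<\infty$. The functions $g_n=\{(|f|\vee n^{-1})\wedge n\}^2$ belong to $\A$ and satisfy $I(g_n)\le4\mu(|\nn f|^2)$. Moreover, $P_tg_n\to P_tg$ in $L^1(\mu)$ and $P_tg_n\le1+P_tg$. Since $\Ent(P_tg)<\infty$ by \eqref{EW}, dominated convergence gives $\Ent(P_tg_n)\to\Ent(P_tg)$. Applying \eqref{LS} to $g_n$ and using Fatou's lemma on the left, we obtain
$$\Ent(f^2)\le D+4\mu(|\nn f|^2)\int_0^ta(s)\dd s,$$
which is \eqref{HWI}. \qed

\section{Appendix: the class $\D_0$ for nonsmooth $Q$}

Let $Z=\nn V$, and let $S\subset\pp M$ be the closed set of points having no neighbourhood on which $Q$ is smooth.

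\begin{prp}
$\D_0$ and $C_0^\infty(M\setminus S)$ have the same closure in $H$. Hence the form of $P_t^Q$ is the closure of $(\E^Q,\D_0)$ if and only if $C_0^\infty(M\setminus S)$ is dense in $H$.
\end{prp}

\begin{proof}
If $f\in C_0^\infty(M\setminus S)$, then $h=Nf+Qf$ is smooth. As in \S\ref{core}, $f-J_\vv h$ belongs to $\D_0$ and tends to $f$ in $H$.

Conversely, let $f\in\D_0$. Near a boundary point where $f\ne0$, the function $Q=-Nf/f$ is smooth, so $f=0$ on $S$. The Lipschitz functions $(f-\delta)^+-(f+\delta)^-$, $\delta>0$, thus have compact support in $M\setminus S$, and they tend to $f$ in $H$ as $\delta\downarrow0$. Mollifying them proves the first assertion. The second follows from Theorem \ref{T1}(2).
\end{proof}

For example, let $M$ be the closed unit disc, let $V=0$, and let $Q\le0$ be continuous and nowhere differentiable. All hypotheses of \cite[Theorem 1.1]{W} hold, and $S=\pp M$. Every function in the closure of $\D_0$ has zero trace, whereas the form domain $H$ of $P_t^Q$ contains the constant $1$. So $\D_1$ cannot be replaced by $\D_0$ for general continuous $Q$.

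\begin{thebibliography}{99}

\bibitem{AC} M. T. Anderson and J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below,} J. Differential Geom. 35(1992), 265--281.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations,} J. Math. Pures Appl. 80(2001), 669--696.

\bibitem{BT} M. Bormann and D. Tewodrose, \emph{A Dynkin condition for manifolds with boundary,} arXiv:2605.31223.

\bibitem{CL} L.-J. Cheng and F.-Y. Lin, \emph{Gradient estimates for Neumann semigroups on manifolds with boundary under unbounded curvature conditions,} arXiv:2606.31491.

\bibitem{CTT} L.-J. Cheng, A. Thalmaier and J. Thompson, \emph{Functional inequalities on manifolds with non-convex boundary,} Sci. China Math. 61(2018), 1421--1436; arXiv:1711.04307.

\bibitem{Ch} K. L. Chung, \emph{Doubly-Feller process with multiplicative functional,} Seminar on Stochastic Processes 1985, Birkh\"auser, Boston, 1986, 63--78.

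\bibitem{ERST} M. Erbar, C. Rigoni, K.-T. Sturm and L. Tamanini, \emph{Tamed spaces -- Dirichlet spaces with distribution-valued Ricci bounds,} J. Math. Pures Appl. 161(2022), 1--69; arXiv:2009.03121.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes,} 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{G} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains,} Pitman, Boston, 1985.

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality,} Duke Math. J. 44(1977), 893--904.

\bibitem{Hsu} E. P. Hsu, \emph{Multiplicative functional for the heat equation on manifolds with boundary,} Michigan Math. J. 50(2002), 351--367.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes,} 2nd ed., North-Holland, Amsterdam, 1989.

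\bibitem{KKM} S. Kusuoka, K. Kuwae and K. Matsuura, \emph{Equivalence of the strong Feller properties of analytic semigroups and associated resolvents,} arXiv:2111.02013.

\bibitem{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,} J. Funct. Anal. 173(2000), 361--400.

\bibitem{P} V. G. Papanicolaou, \emph{The probabilistic solution of the third boundary value problem for second order elliptic equations,} Probab. Theory Related Fields 87(1990), 27--77.

\bibitem{S} I. Shigekawa, \emph{Semigroup domination on a Riemannian manifold with boundary,} Acta Appl. Math. 63(2000), 385--410.

\bibitem{W} F.-Y. Wang, \emph{Robin heat semigroup and HWI inequality on manifolds with boundary,} arXiv:0908.2892.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications,} J. Math. Pures Appl. 94(2010), 304--321; arXiv:0908.2888.

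\bibitem{Wbook} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds,} World Scientific, Singapore, 2014.

\bibitem{Y} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry,} Indiana Univ. Math. J. 25(1976), 659--670.

\end{thebibliography}

\end{document}
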